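# Left-invariant magnetic fields on nilmanifolds that force zero entropy: a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all closed left-invariant 2-forms on a compact nilmanifold, of any step, whose magnetic flow has zero topological entropy for every left-invariant metric. This replaces Epstein's sufficient condition by a necessary and sufficient one. The classification is new also for geodesic flows. We further show that on the Kodaira–Thurston manifold, every left-invariant metric and every left-invariant symplectic form give entropy at least $c\log E$ at all large energies $E$.

## 1. Introduction

Let $M=\Gamma\backslash G$ be a compact nilmanifold, where $G$ is simply connected with Lie algebra $\mathfrak g$. Let $\mathfrak z$ be the centre of $\mathfrak g$. Let $g$ be a left-invariant metric and $\sigma$ a closed left-invariant 2-form. The magnetic flow is the Hamiltonian flow of $H=\frac12|\xi|_g^2$ on $(T^*M,\omega_{\rm can}+\pi^*\sigma)$. Write $\operatorname{Ent}(g,\sigma,E)$ for its topological entropy on $\{H=E\}$.

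### Previous results

* Butler [B1] proved that the entropy vanishes if $\mathfrak g$ is 2-step and $\sigma=0$.
* Epstein [E] extended this to fields on 2-step nilmanifolds that are rational and satisfy $\sigma([\mathfrak g,\mathfrak g],\mathfrak g)=0$. He also gave a 2-step example of dimension 5 with positive entropy on an unbounded set of energies.
* Butler [B2, B3] and Butler–Gelfreich [BG] found particular metrics whose geodesic flows have positive entropy. They live on quotients of $T_4\times T_3$ and of $T_n$, $n\ge4$, where $T_n$ is the unitriangular group. The smallest has dimension 6. Question A of [BG] asks which left-invariant geodesic flows on nilmanifolds have zero entropy.
* Taimanov [T] observed integrability of magnetic Euler equations for a series of algebras with two-dimensional coadjoint orbits. Moroianu–Ovando [MO] proved integrability on the Kodaira–Thurston manifold for fields of rank two. Their result does not cover symplectic fields.

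### New results

**Theorem A.** *We have $\operatorname{Ent}(g,\sigma,E)=0$ for all left-invariant metrics $g$ and all $E>0$ if and only if at least one of the following holds:*

* **(a)** *$\mathfrak g$ is at most 2-step and $\sigma([\mathfrak g,\mathfrak g],\mathfrak g)=0$;*
* **(b)** *$\mathfrak g$ has an abelian subalgebra $\mathfrak a$ of codimension one with $\sigma(\mathfrak a,\mathfrak a)=0$;*
* **(c)** *$\mathfrak z\cap\ker\sigma$ has codimension at most 3 in $\mathfrak g$.*

*If none holds, then for every $E>0$ there is a nonempty open set of left-invariant metrics with $\operatorname{Ent}(g,\sigma,E)>0$.*

No rationality is assumed. Sufficiency is elementary, and the main work is necessity.

For $\sigma=0$, the theorem says that all left-invariant geodesic flows on $M$ have zero entropy exactly when $\mathfrak g$ is at most 2-step, has an abelian subalgebra of codimension one, or has centre of codimension at most 3. This answers the form of Question A that asks about all metrics on a given nilmanifold.

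Theorem A does not decide the entropy of each individual metric in the remaining cases. The next two results do treat every metric, in the lowest dimensions where positive entropy occurs.

**Theorem B.** *Let $\mathfrak g=\mathfrak h_3\oplus\mathbb R$, with $\mathfrak h_3$ the Heisenberg algebra, so that $M$ is a Kodaira–Thurston manifold. Let $g$ be any left-invariant metric. If $\sigma$ is degenerate, the entropy vanishes at all energies. If $\sigma$ is nondegenerate, there are $c>0$ and $E_0>1$ such that*
$$\operatorname{Ent}(g,\sigma,E)\ge c\log E\qquad\text{for all }E\ge E_0 .$$

**Corollary C.** *On a nilmanifold with the 5-dimensional Lie algebra $[X,Y]=Z$, $[X,Z]=[Y,T]=W$, the geodesic flow of every left-invariant metric has positive entropy.*

By (c), the dimensions 4 and 5 are the least possible for magnetic and geodesic flows respectively.

### Method and tools

We prove Theorem B by gluing orbit segments of a slow–fast system. We then couple this system to any number of oscillators, in such a way that positive entropy survives all small perturbations. Finally we show that the coupled system is a scaling limit whenever (a)–(c) fail.

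We use the one-frequency averaging theorem [A, §52], the inclination lemma, and the following results.

* **Bowen** [Bo, Theorem 17]. For a factor map between compact systems, the entropy upstairs is at most the entropy downstairs plus the supremum of the entropies of the fibres.
* **Katok** [K]; see [LY, LS] for flows. A smooth flow without fixed points on a closed 3-manifold, with positive entropy, has a hyperbolic periodic orbit with a transverse homoclinic orbit.
* **Poincaré–Miranda.** A continuous map from a box in $\mathbb R^N$ to $\mathbb R^N$ has a zero if, for each $i$, its $i$th component is negative on the lower $i$th face and positive on the upper one.

## 2. The Euler equation and the zero-entropy cases

For $\xi\in\mathfrak g^*$ put
$$\Pi_\xi(A,B)=\xi([A,B])+\sigma(A,B).$$
In the left trivialization $T^*G=G\times\mathfrak g^*$ the magnetic flow is
$$a^{-1}\dot a=dH_\xi,\qquad \dot\xi=\Pi_\xi(dH_\xi,\cdot).\tag{1}$$
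The second equation is the *Euler equation*. It is Hamiltonian for the Poisson structure defined by $\Pi$. The symplectic leaves are coadjoint orbits of the central extension of $\mathfrak g$ by $\sigma$. This extension is nilpotent, so the leaves are closed embedded submanifolds [CG, Theorem 3.1.4].

**Lemma 1.** *$\operatorname{Ent}(g,\sigma,E)$ equals the entropy of the Euler flow $\psi_t$ on $\{H=E\}\subset\mathfrak g^*$.*

*Proof.* The flow has the form $(\Gamma a,\xi)\mapsto(\Gamma a\,a_t(\xi),\psi_t\xi)$, so $\psi_t$ is a factor. Right translation by $a_t$ has Lipschitz constant $\|\operatorname{Ad}a_t^{-1}\|$ on $M$. We have
$$\tfrac d{dt}\operatorname{Ad}a_t^{-1}=-\operatorname{ad}(dH_{\psi_t\xi})\operatorname{Ad}a_t^{-1}.$$
The coefficient is bounded, and by nilpotency the Picard series terminates. So the Lipschitz constant grows polynomially in $t$, and each fibre has zero entropy. Apply Bowen's inequality. ∎

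For $\sigma=0$ the next lemma goes back to [ACL].

**Lemma 2.** *All $\Pi_\xi$ have rank at most 2 if and only if (b) or (c) holds.*

*Proof.* Condition (b) says that the $\Pi_\xi$ have a common isotropic hyperplane. Condition (c) says that their common kernel has codimension at most 3. Either implies rank at most 2.

Conversely, suppose $\Pi_\xi\wedge\Pi_\xi=0$ for all $\xi$. Taking midpoints gives $\Pi_\xi\wedge\Pi_{\xi'}=0$. So the nonzero $\Pi_\xi$ correspond to 2-planes in $\mathfrak g^*$ that pairwise intersect nontrivially. Such planes either share a line or lie in a common 3-space. These alternatives give (b) and (c). ∎

**Proof of sufficiency in Theorem A.** In case (a), the restriction $\xi|_{[\mathfrak g,\mathfrak g]}$ is conserved and determines $\Pi_\xi$. On each of its level sets, the Euler flow is the restriction of a linear flow preserving $H$, hence is isometric. Bowen's inequality gives zero entropy.

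In cases (b) and (c), the leaves have dimension at most 2. Near a non-fixed point, a level of $H$ in a leaf is a single arc. So every recurrent orbit is fixed or periodic. The entropy vanishes by Poincaré recurrence and the variational principle. ∎

## 3. The Kodaira–Thurston manifold

### 3.1 Normal form

For any inner product, $\mathfrak h_3\oplus\mathbb R$ has an orthonormal basis $X,Y,Z,T$ with $Z,T$ central and $[X,Y]=\lambda Z$, $\lambda\neq0$. Closedness gives $\sigma(Z,T)=0$. Rotate $X,Y$ so that $\sigma(Y,Z)=0$, and put
$$\alpha=\sigma(X,Z),\quad\beta=\sigma(T,Y),\quad b=\sigma(X,T),\quad \nu=\sigma(X,Y).$$
Every $\Pi_\xi$ has Pfaffian $\alpha\beta$. If $\sigma$ is degenerate, all ranks are therefore at most 2, and the entropy vanishes by §2.

Otherwise, change signs so that $\lambda,\alpha,\beta>0$. Dividing the Euler field by $\beta$ only rescales time, so we may assume $\beta=1$. The Euler equation is then
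$$\begin{aligned}\dot\xi_X&=-(\lambda\xi_Z+\nu)\xi_Y-\alpha\xi_Z-b\xi_T,&\dot\xi_Z&=\alpha\xi_X,\\ \dot\xi_Y&=(\lambda\xi_Z+\nu)\xi_X+\xi_T,&\dot\xi_T&=b\xi_X-\xi_Y.\end{aligned}\tag{2}$$
Put $R=\sqrt{2E}$ and $\varepsilon=(\lambda\alpha R)^{-1/2}$, and substitute
$$\xi_X=Rp,\quad \lambda\xi_Z+\nu=q/\varepsilon,\quad \xi_Y=R(x+q^2/2),\quad \xi_T=R(y+\varepsilon bq).$$
With $\chi=b(y+\varepsilon bq)+\varepsilon\alpha^2(q-\varepsilon\nu)$, we obtain
$$\varepsilon\dot q=p,\quad \varepsilon\dot p=-(x+q^2/2)q-\varepsilon\chi,\quad \dot x=y+\varepsilon bq,\quad\dot y=-x-q^2/2.\tag{3}$$
The energy level becomes $\{\mathcal H=\frac12\}$, where
$$2\mathcal H=p^2+(x+q^2/2)^2+(y+\varepsilon bq)^2+\varepsilon^2\alpha^2(q-\varepsilon\nu)^2 .$$
For $b=\nu=0$ this is, up to scaling, the "Nelson" Hamiltonian studied numerically in [BD].

Since $\varepsilon$ is a constant times $E^{-1/4}$, Theorem B follows from Lemma 1 and the next proposition.

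**Proposition 3.** *For all small $\varepsilon$, the entropy of (3) on $\{\mathcal H=\frac12\}$ is at least $\frac1{4\pi}\log(c/\varepsilon)$.*

Here and below $c,C>0$ are constants independent of $\varepsilon$. We have $|p|,|\dot x|,|\dot y|\le\sqrt{2\mathcal H}$ and $q^2/2=-x-\dot y$. So the solutions considered below stay in a fixed bounded set for bounded times. Put
$$h_0=\tfrac12p^2+\tfrac12xq^2+\tfrac18q^4,\qquad h=\mathcal H-\tfrac12(x^2+y^2)=h_0+\varepsilon bqy+O(\varepsilon^2).$$
Then $\dot h=\frac12yq^2-\varepsilon bxq$. In particular,
$$\dot h\ge\tfrac18q^2-C\varepsilon^2\qquad\text{whenever }y\ge\tfrac12.\tag{4}$$

### 3.2 The averaged system

For fixed $x$, each positive level of $h_0$ is a single closed curve in the $(q,p)$-plane. Let $2\pi I$ be the area it encloses, and write $h_0=K(I,x)$. The frequency is $\Omega=\partial_IK$. Also $\partial_xK=\frac12\langle q^2\rangle>0$, where brackets denote the time average over the curve.

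As $h_0\downarrow0$, the action $I$ extends continuously with value $c_0\max(-x,0)^{3/2}$, where $c_0>0$. Thus $K(I,\cdot)$ is defined for $x>x_I:=-(I/c_0)^{2/3}$ and extends by zero to $x_I$.

Along (3) we have $\dot h_0=\frac12yq^2-bpy+O(\varepsilon)$, and $\langle p\rangle=0$. So the averaged system in $\{h_0>0\}$ is
$$\dot I=0,\qquad\dot x=y,\qquad\dot y=-x-\partial_xK.\tag{5}$$
For small $I>0$ it has the trajectory
$$\mathcal A_I:\quad y=\sqrt{1-x^2-2K(I,x)},\qquad x_I\le x\le\bar x(I),$$
where $\bar x(I)$ is the zero of the radicand. The function $\bar x$ is continuous and strictly decreasing. As $I\to0$, the arc tends to a quarter of the unit circle, and the corresponding $(q,p)$-curves shrink uniformly to the origin.

Define the total phase
$$\Phi(I)=\int_{\mathcal A_I}\Omega\,dt=\int_{x_I}^{\bar x(I)}\frac{\Omega(I,x)\,dx}{\sqrt{1-x^2-2K(I,x)}}.$$
On these curves the angular velocity of the frozen flow about the origin is at most $\max(1,x+q^2/2)$. Hence $0<\Omega\le2$, and $\Phi$ is continuous.

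**Lemma 4.** *There are arbitrarily small $0<I_1<I_2$ with $\Phi(I_1)<\Phi(I_2)$.*

*Proof.* For $x>0$, the function $K$ is smooth up to $I=0$. Averaging the quartic term gives $K=I\sqrt x+\frac{3I^2}{16x}+O(I^3)$. Hence $(\Omega-\sqrt x)/I\to\frac3{8x}$. Also $\Omega\ge\sqrt x$ by Sturm comparison.

Split $\Phi=\Phi^<+\Phi^>$ at $x=\frac12$. The part $\Phi^>$ is smooth up to $I=0$, being an integral along a smooth flow between two transversals. By dominated convergence,
$$\Phi^<(I)\to\Phi^<(0):=\int_0^{1/2}\frac{\sqrt x\,dx}{\sqrt{1-x^2}}.$$
Fatou's lemma gives
$$\frac{\Phi^<(I)-\Phi^<(0)}I\ge\int_0^{1/2}\frac{\Omega-\sqrt x}{I}\,dx\longrightarrow\infty.$$
So $\Phi(I)>\Phi(0^+)$ for all small $I>0$, which implies the claim. ∎

Fix such $I_1,I_2$, and then $d\in(0,I_1)$ with
$$\Phi_-:=\max_{|I-I_1|\le d}\Phi<\Phi_+:=\min_{|I-I_2|\le d}\Phi .$$
Let $J=[I_1-d,I_2+d]$, and define $t_I\in(0,\pi/2)$ by $\cos t_I=-x_I$. We take $I_2$ so small that, for $I\in J$, we have $t_I>1.1$, and $x^2+y^2\ge0.9$ and $|q|\le0.1$ along $\mathcal A_I$.

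Fix $\kappa>0$ with $|x_I|\ge4\kappa$ on $J$. Let $\rho>0$ be small, with $\rho^2\le\kappa$ and $\rho\le0.05$. Let $P_0=(-\rho,0)$ in the $(q,p)$-plane. For $\rho$ small,
$$h_0(P_0;x)<K(I,x)\qquad(I\in J,\ x_I\le x\le1).\tag{6}$$
Indeed, the left side is negative for $x\le-\kappa$, and the right side has a positive lower bound for $x\ge-\kappa$.

### 3.3 Orbit segments

**Lemma 5.** *Fix $\rho$ small. For all small $\varepsilon$ there is a family of solutions of (3) on intervals $[T_-,T_+]\supset[-1,1]$, depending continuously on*
$$(I^-,I^+,r)\in J\times J\times[1-\varepsilon,1+\varepsilon],$$
*with the following properties, uniformly in these parameters.*

1. *$(x,y)(0)=(-r,0)$, $(q,p)=O(\varepsilon)$ on $[-1,1]$, and $\mathcal H=r^2/2+O(\varepsilon^2)$.*
2. *$|(x,y)|\ge\frac12$. The clockwise polar angle $\theta$ of $(x,y)$, with $\theta(0)=0$, satisfies $\dot\theta\ge\frac12$ and $\theta(T_\pm)=\pm\pi$.*
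3. *$|(q,p)-P_0|\ge c$. Let $\phi$ be the continuous clockwise angle of $(q,p)$ about $P_0$, with $\phi(0)=O(\varepsilon)$. As $\varepsilon\to0$,*
$$x(T_\pm)\to\bar x(I^\pm),\qquad\varepsilon\phi(T_\pm)\to\pm\Phi(I^\pm).$$

*Proof.* **Step 1: passage near the saddle.** Put $t_\pm=\pm t_{I^\pm}$. We solve (3) on $[t_-,t_+]$ subject to $q(t_\pm)=\rho$ and $(x,y)(0)=(-r,0)$.

Given a continuous $q$ with $\|q\|_\infty\le2\rho$, the last two equations of (3) determine $x,y$. We have $x=-r\cos t+O(\rho^2+\varepsilon)$, and $(x,y)$ depends on $q$ with Lipschitz constant $O(\rho+\varepsilon)$. The first two equations read
$$-\varepsilon^2\ddot q+(r\cos t)\,q=F[q]:=(x+r\cos t+q^2/2)q+\varepsilon\chi.$$
Here $F$ has size $O(\rho^3+\varepsilon)$ and Lipschitz constant $O(\rho^2+\varepsilon)$, with constants independent of $\rho$.

Since $r\cos t\ge3\kappa$, the maximum principle bounds the solution of the linear problem with right side $F$ and boundary values $\rho$ by $\rho+\|F\|_\infty/(3\kappa)$. It bounds differences of solutions in the same way. For small $\rho$, and then small $\varepsilon$, we obtain a uniform contraction of the ball $\|q\|_\infty\le2\rho$. Its fixed point depends continuously on the parameters. From now on $\rho$ is fixed.

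The solution satisfies $-\varepsilon^2\ddot q+m(t)q=\varepsilon\chi$, where $m=-x-q^2/2\ge\kappa$. The maximum principle gives
$$-C\varepsilon\le q\le\rho\big(e^{-\sqrt\kappa(t_+-t)/\varepsilon}+e^{-\sqrt\kappa(t-t_-)/\varepsilon}\big)+C\varepsilon.\tag{7}$$
Hence $\int q^2dt=O(\varepsilon)$, and $(x,y)=(-\cos t,\sin t)+O(\varepsilon)$ on $[t_-,t_+]$.

On $[-1,1]$ we have $q=O(\varepsilon)$ and $\ddot q=O(1/\varepsilon)$. Interpolation on intervals of length $\varepsilon$ gives $p=O(\varepsilon)$. This proves (1) and shows $h(1)=O(\varepsilon^2)$. By (4) and the formula for $\dot h$,
$$-C\varepsilon^2\le h(t_+)\le C\varepsilon .$$

We now continue the solution forward from $t_+$. The backward statements follow from the symmetry $(t,p,y,b)\mapsto(-t,-p,-y,-b)$ of (3).

**Step 2: leaving the separatrix.** We count loops, as in the theory of separatrix crossing [N]. On $[t_+,t_++\kappa]$ we have $y\ge\frac12$ and $x\le-\kappa$. On this interval, therefore, $h\le\frac12p^2+C\varepsilon^2$ whenever $|q|\le\rho$. All times in this step are restricted to this interval.

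Let $s_0=t_+$, and let $s_{k+1}$ be the first time $\ge s_k+\varepsilon$ at which $|q|\ge\rho$. Since $|\dot q|\le2/\varepsilon$, we have $\int_{s_k}^{s_k+\varepsilon}q^2dt\ge c\varepsilon$. By (4), $h\ge c(k+1)\varepsilon$ after time $s_k+\varepsilon$.

From $s_k+\varepsilon$ until $s_{k+1}$ we then have $|q|<\rho$ and $|p|\ge c\sqrt{(k+1)\varepsilon}$. So this wait lasts at most $C\sqrt{\varepsilon/(k+1)}$.

Fix $\ell\in(0,\kappa]$, and suppose that exactly $k$ of the intervals $[s_i,s_i+\varepsilon]$ are completed by time $t_++\ell$. Then $\ell\le(k+1)\varepsilon+C\sqrt{k\varepsilon}$ and $h(t_++\ell)\ge ck\varepsilon$. Consequently
$$\liminf_{\varepsilon\to0}h(t_++\ell)\ge c\ell^2.\tag{8}$$

**Step 3: averaging.** Take any sequence $\varepsilon\to0$ with convergent parameters. The functions $(x,y,h)(t_++\cdot)$ are uniformly Lipschitz on bounded intervals, so a subsequence converges. The limit starts with $x=x_{I^+}$ and $h=0$, and it satisfies $2h+x^2+y^2=1$. By (8), it enters $\{h>0\}$ immediately.

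While $h>0$, the averaging theorem shows that the limit solves (5). Its constant action is $I^+$, by continuity of the action at $h=0$. So the limit traces $\mathcal A_{I^+}$ and then crosses $y=0$ transversally. Since the sequence was arbitrary, the convergence is uniform in the parameters.

Let $T_+$ be the first zero of $y$ after $t_+$. It is transversal, hence continuous in the parameters, and $x(T_+)\to\bar x(I^+)$. Property (2) follows from
$$\dot\theta=1+\frac{xq^2/2+\varepsilon bqy}{x^2+y^2}.$$
The distance from $P_0$ is bounded below by (7) before $t_+$, and by (6) afterwards. In particular $|\varepsilon\dot\phi|\le C$.

By (7), $|\phi(t_+)|<\pi/2$. The interval $[t_+,t_++\ell]$ contributes $O(\ell)$ to $\varepsilon\phi$. On $[t_++\ell,T_+]$ the frozen curve encloses $P_0$, by (6). So the increment of $\phi$ there differs by a bounded amount from that of the angle variable, whose derivative is $\Omega/\varepsilon+O(1)$. Letting $\varepsilon\to0$ and then $\ell\to0$ gives $\varepsilon\phi(T_+)\to\Phi(I^+)$. ∎

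### 3.4 Proof of Proposition 3

Fix a nondegenerate compact interval in $(\Phi_-,\Phi_+)$. Call an integer $k$ *allowed* if $\pi\varepsilon k$ lies in it. There are at least $c/\varepsilon$ allowed integers.

Let $(k_j)_{j\in\mathbb Z/n}$ be allowed. For unknowns
$$(a_j,d_j,r_j)\in[I_1,I_2]\times[-d,d]\times[1-\varepsilon,1+\varepsilon],$$
let the $j$th segment be that of Lemma 5 with parameters $(a_{j-1}+d_{j-1},a_j,r_j)$. Use superscripts $\pm$ for its values at $T_\pm$. Consider the equations
$$\varepsilon(\phi_j^+-\phi_{j+1}^--2\pi k_j)=0,\qquad x_j^+-x_{j+1}^-=0,\qquad\mathcal H_j-\tfrac12=0.$$
Their left sides are, respectively,
$$\Phi(a_j)+\Phi(a_j+d_j)-2\pi\varepsilon k_j+o(1),\qquad \bar x(a_j)-\bar x(a_j+d_j)+o(1),\qquad\tfrac12(r_j^2-1)+O(\varepsilon^2).$$
For small $\varepsilon$, independently of $n$, they are negative on the lower face and positive on the upper face for $a_j$, $d_j$, $r_j$ respectively. The Poincaré–Miranda theorem gives a solution.

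At each junction, the two endpoints have $y=0$, the same $x>0$, and $\mathcal H=\frac12$. Their $(q,p)$ components lie on the same ray from $P_0$. For these $x,y$, the function $\mathcal H$ is convex in $(q,p)$, and by (6) it is less than $\frac12$ at $P_0$. So the endpoints coincide, and the segments form a periodic orbit.

Start this orbit at time 0 of its first segment. Let $\tau_j\le4\pi j$ be the time at which $\theta=2\pi j$. For $|t-\tau_j|\le1$,
$$\phi(t)=2\pi(k_1+\dots+k_j)+O(\varepsilon).$$
Suppose two such orbits stay $\delta$-close on $[0,4\pi n]$, for a small $\delta$ independent of $n$. Then their lifted angles $\theta$ and $\phi$ differ by less than $\frac14$. So their times $\tau_j$ differ by at most $\frac12$, and their sequences $(k_j)$ agree.

We have thus found $(c/\varepsilon)^n$ orbits that are $(4\pi n,\delta)$-separated. This proves Proposition 3 and Theorem B. ∎

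**Proof of Corollary C.** Given a metric, put $W_0=W/|W|$. Identify $W^\perp$ with the quotient by $\mathbb RW$, which is $\mathfrak h_3\oplus\mathbb R$. The closed form $\sigma(A,B)=\langle[A,B],W_0\rangle$ on this quotient satisfies $\sigma(X,Z)=\sigma(Y,T)=|W|$ and $\sigma(Z,T)=\sigma(Y,Z)=0$. So it is nondegenerate.

On the invariant hyperplane $\xi(W_0)=1$, the geodesic Euler equation is the magnetic Euler equation of $\sigma$. Theorem B and Lemma 1 give positive entropy at some energy, and hence at every energy by homogeneity. ∎

## 4. Adding oscillators

An orbit near a horseshoe may drift away along additional neutral directions. We prevent this by choosing when to make each homoclinic excursion. The map $S$ below is a scattering map, as used in Arnold diffusion [DLS]; here it serves to keep orbits bounded.

Say that a vector field has *positive entropy in* a compact set if, for some $\delta>0$, the maximal number of $(t,\delta)$-separated orbit segments contained in that set grows exponentially in $t$.

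**Lemma 6.** *Let $V$ be a smooth nonvanishing vector field with positive entropy on a closed 3-manifold $N\subset\mathbb R^4$, and let $m\ge0$. There are a linear function $f$ on $\mathbb R^4$, numbers $\omega_1,\dots,\omega_m>0$, and a closed ball $B\subset\mathbb C^m$ with the following property. Every vector field sufficiently $C^1$-close on $N\times B$ to*
$$\dot z=V(z),\qquad\dot\zeta_j=i\omega_j\zeta_j+f(z)\tag{9}$$
*has positive entropy in $N\times B$.*

*Proof.* **Step 1: the scattering map.** Katok's theorem gives a hyperbolic periodic orbit $\gamma$ of period $T$ and a transverse homoclinic orbit $\eta$. Choose the time origin and $\Delta\in\mathbb R$ so that $\eta(t)-\gamma(t)$ decays exponentially as $t\to-\infty$, and $\eta(t+\Delta)-\gamma(t)$ decays exponentially as $t\to+\infty$.

Since $\eta$ is not periodic, there is a linear $f$ for which
$$D(t)=f(\eta(t+T))-f(\eta(t))$$
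is not identically zero. This function is real and integrable. So its Fourier transform $\hat D$ is nonzero on some interval of positive numbers. Choose the $\omega_j$ there, with $2\pi/T,\omega_1,\dots,\omega_m$ rationally independent. Put $U_t=\operatorname{diag}(e^{i\omega_jt})$ and $R=U_T$.

Over $\gamma$, the $\zeta$-equation has a unique $T$-periodic solution $\zeta_*$. By variation of constants, its solutions over $\eta$ satisfy
$$\zeta(t)=\zeta_*(t)+U_tc_-+o(1)\quad(t\to-\infty),$$
$$\zeta(t+\Delta)=\zeta_*(t)+U_tc_++o(1)\quad(t\to+\infty),$$
where $c_+=Sc_-:=U_\Delta c_-+v$ for a fixed vector $v$. The difference $\zeta_j(t+T)-\zeta_j(t)$ solves the same equation with forcing $D$. Integrating gives
$$(e^{i\omega_jT}-1)e^{-i\omega_j\Delta}v_j=\hat D(\omega_j)\ne0.$$

Use the norm $\|\zeta\|=\max_j|\zeta_j|/|v_j|$. If $\|\zeta\|\le2$, some diagonal unitary $U$ satisfies $\|SU\zeta\|\le1$: make each coordinate of $U_\Delta U\zeta$ point opposite to $v_j$. The positive powers of $R$ are dense in the diagonal unitary group. Hence:

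$(*)$ For every $k_0$ there is $k_1$ such that, whenever $\|\zeta\|\le2$, at least two integers $k\in[k_0,k_1]$ satisfy $\|SR^k\zeta\|\le\frac32$.

**Step 2: the local map.** Take a section $\Sigma$ through $\gamma(0)$, with coordinates $z=(u,s)$ whose axes are the local unstable and stable manifolds. Measure $\zeta$ from $\zeta_*(0)$. The local return map of (9) is
$$\hat P(z,\zeta)=(Pz,\ U_{\tau(z)}\zeta+a(z)),\qquad\tau(0)=T,\quad a(0)=0.$$

Let $Q_\delta=[-\delta,\delta]^2$. There are $\Lambda>1$ and $C$ such that, for all small $\delta$, the following hold on $Q_{3\delta}\times\{\|\zeta\|\le5\}$.

* The cone $|\dot s|\le|\dot u|$ of tangent vectors is preserved, and in it $|\dot u|$ is expanded by at least $\Lambda$.
* If a vector in this cone has $\zeta$-slope $\ell=\|\dot\zeta\|/|\dot u|$, its image has $\zeta$-slope at most $(\ell+C)/\Lambda$.

Also, an orbit $z_0,\dots,z_k$ in $Q_{3\delta}$ has $\sum|z_i|=O(\delta)$, by hyperbolicity. So if $\|\zeta_0\|\le4$, then uniformly in $k$,
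$$\zeta_k=R^k\zeta_0+O(\delta).\tag{10}$$

Put $L=2+C/(\Lambda-1)$. Call a curve *admissible* if it is a $C^1$ graph $u\mapsto(u,s(u),\zeta(u))$ over $[-\delta,\delta]$ with
$$|s|\le\delta,\qquad|s'|\le1,\qquad\|\zeta\|\le2,\qquad\|\zeta'\|\le L.$$

**Step 3: one excursion.** For a large integer $l$, let $z^-,z^+$ be the crossings of $\Sigma$ by $\eta$ at times close to $-lT$ and $\Delta+lT$. They lie in $Q_{\delta/2}$, on the $u$-axis and the $s$-axis respectively. Let $\Psi$ be the transition map along $\eta$ from a small closed neighbourhood $\mathcal U$ of $z^-$ to a neighbourhood of $z^+$. Let $\hat\Psi$ be its lift.

Taking $l$ large and then $\mathcal U$ small, we arrange the following.

* $D\Psi(z^-)\partial_u$ lies strictly inside the cone. This uses transversality and the inclination lemma.
* For $\|\zeta\|\le3$, the fibre maps of $\hat\Psi$ are within $\delta$ of $\zeta\mapsto R^lSR^l\zeta$.
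* No $P$-orbit in $Q_{3\delta}$ visits $\mathcal U$ twice.

Put $F_k=\hat P^n\hat\Psi\hat P^k$. Its domain $K_k$ consists of the $(z,\zeta)$ with $\|\zeta\|\le2$ and $P^kz\in\mathcal U$ for which both strings of $P$-iterates stay in $Q_{3\delta}$. The sets $K_k$ are compact and pairwise disjoint.

We claim that $k_0$ and $n$ can be chosen as follows. For every $k\ge k_0$, every admissible curve has a subarc in $K_k$ whose $F_k$-image is a graph $(u,\tilde s(u),\tilde\zeta(u))$ over $[-2\delta,2\delta]$ with
$$|\tilde s|\le\tfrac\delta2,\quad|\tilde s'|\le\tfrac12,\quad\|\tilde\zeta'\|\le L-1,\quad\tilde\zeta=R^{n+l}SR^{k+l}\zeta(0)+O(\delta).\tag{11}$$

Indeed, the iterates of the base graph, truncated to $Q_\delta$, converge in $C^1$ to the $u$-axis, uniformly over graphs of slope at most 1. Meanwhile the $\zeta$-slope stays at most $L$. After applying $\hat\Psi$, the base curve therefore contains a graph of slope at most 1 over a fixed interval about $u=0$. Its $\zeta$-slope is bounded independently of $k$ and of the curve.

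A large fixed number $n$ of further iterates gives the first three bounds in (11). The last follows from (10) and $\|\zeta'\|\le L$. These also show that $\|\zeta\|\le3+O(\delta)$ throughout. This proves the claim.

The constant in $O(\delta)$ does not depend on $\delta,l,n,k$. Fix $\delta$ so that this error is less than $\frac14$. By $(*)$, there is $k_1$ such that for every admissible curve, two values $k\in[k_0,k_1]$ give $\|\tilde\zeta\|\le\frac74$.

**Step 4: robustness.** Only finitely many maps $F_k$ are now involved. The corresponding flow segments lie in the interior of $N\times B$ for a large ball $B$. A $C^1$-small perturbation of (9) changes these maps by a $C^1$-small amount, and all the bounds above have a fixed margin. So for the perturbed field, each admissible curve still has subarcs in two different sets $K_k$ that map onto admissible curves.

Iterating gives $2^r$ orbit segments in $N\times B$, of duration $O(r)$, with distinct itineraries of length $r$. The $K_k$ are disjoint compact subsets of a transversal, and the flight times are continuous on them. If two orbits stay sufficiently close, then by induction their successive returns occur at close times and close points; transversality prevents the time lags from accumulating. So their itineraries agree. The $2^r$ segments are therefore separated at a scale independent of $r$. ∎

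Give $\mathbb R^4\times\mathbb C^m$ its standard symplectic structure, with conjugate pairs $(q,p)$, $(x,y)$ and complex coordinates $w_j$.

**Proposition 7.** *For every $m\ge0$ there are a positive definite quadratic form $\mathcal Q$, a number $E_*>0$, and a compact set $\mathcal K$ with the following property. Every smooth Hamiltonian sufficiently $C^2$-close on $\mathcal K$ to*
$$\mathcal Q(q,\ p,\ x+q^2/2,\ y,\ w)$$
*has positive entropy in the intersection of $\mathcal K$ with its level $E_*$.*

*Proof.* Put $z=(q,p,x+q^2/2,y)$ and $H_0=\frac12|z|^2$. The flow of $H_0$ is (2) with $\lambda=\alpha=1$ and $b=\nu=0$. By §3 it has positive entropy on some sphere $N=\{H_0=E_*\}$, and it has no fixed points there. Apply Lemma 6 and set
$$H_\mu=H_0+\tfrac12\sum\omega_j|w_j|^2-\mu f(z)\sum\operatorname{Im}w_j .$$
For small $\mu>0$ this is a positive definite quadratic form in $(z,w)$.

Orient the complex coordinates so that $\dot w_j=i\nabla_{w_j}H_\mu$, and put $w=\mu\zeta$. For $\zeta\in B$ and $z$ near $N$,
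$$H_\mu=H_0+O(\mu^2),\qquad\dot z=X_{H_0}(z)+O(\mu^2),\qquad\dot\zeta_j=i\omega_j\zeta_j+f(z),$$
with errors in every $C^k$ norm. So the part of the level $E_*$ over $B$ is a graph over $N\times B$, and the induced vector field tends to (9) in $C^1$ as $\mu\to0$.

Fix $\mu$ so small that this field lies in the open neighbourhood given by Lemma 6. The same then holds for every $C^2$-close Hamiltonian. ∎

## 5. Necessity in Theorem A

Assume that (a), (b) and (c) all fail. By Lemma 2, the maximal rank of $\Pi$ is $2m+4$ for some $m\ge0$. We regard elements of $\mathfrak g$ as linear functions on $\mathfrak g^*$.

For $X\in\mathfrak g$, let $A$ be the nilpotent operator $\xi\mapsto\xi\circ\operatorname{ad}X$, and let $s=\sigma(X,\cdot)$. By (1), the Hamiltonian trajectory of $X$ through $\xi$ has velocity $u=s+A\xi$ and acceleration $Au$ at $\xi$.

**Lemma 8.** *There are a point $\xi_0$ on a leaf $\mathcal O$ of dimension $2m+4$, and $X,Y\in\ker\xi_0$, such that:*

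1. *the differentials of the elements of $\ker\xi_0$ span $T^*_{\xi_0}\mathcal O$;*
2. *at $\xi_0$ we have $u(Y)=0$ and $(Au)(Y)=1$.*

*Proof.* The trilinear form $\Pi_\xi(X_1,[X_2,X_3])$ is skew in its last two arguments and has zero cyclic sum. If it vanishes whenever $X_1=X_2$, it is totally skew, and hence zero. So whenever it is nonzero, there is $X$ with
$$Au=\Pi_\xi(X,[X,\cdot])\neq0.\tag{12}$$
Since (a) fails, the form is nonzero for some $\xi$.

*Case 1: $\sigma$ is nondegenerate.* The algebra is not abelian, so the form is nonzero at $\xi_0=0$. Choose $X$ as in (12). Since $A$ is nilpotent, $u$ and $Au$ are independent, which gives $Y$. Property (1) holds because $\ker\xi_0=\mathfrak g$.

*Case 2: $\sigma$ is degenerate.* Let $\mathcal R$ be the Zariski open set where $\Pi$ has maximal rank. Let $\mathcal R'$ be its open subset where $\xi\notin\operatorname{im}\Pi_\xi$.

Suppose $\mathcal R'$ were empty. For $\xi\in\mathcal R$, the line $\mathbb R\xi$ would then lie in $\mathcal R$ and be tangent to the leaves, apart from finitely many points. Since leaves are closed, the whole line would lie in the leaf of $0$. That leaf would contain $\mathcal R$, so $\sigma=\Pi_0$ would be nondegenerate. Hence $\mathcal R'\neq\emptyset$. Every $\xi_0\in\mathcal R'$ satisfies (1), because the annihilator of $\ker\xi_0$ is $\mathbb R\xi_0$.

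Now consider the analytic map $(X,\xi)\mapsto\xi\wedge u\wedge Au$ on the connected analytic manifold
$$\{(X,\xi):X\ne0,\ \xi(X)=0\}.$$
We show that it is not identically zero. Take $X$ for which (12) holds at some point, so that $As\ne0$ or $A^2\neq0$. At $(X,t\xi)$ the map equals
$$t\xi\wedge(s+tA\xi)\wedge(As+tA^2\xi).$$

* If $As\ne0$, then $s$ and $As$ are independent. Since $\dim\mathfrak g\ge4$, we can choose $\xi$ outside their span with $\xi(X)=0$. The coefficient of $t$ is then nonzero.
* If $A^2\ne0$, some $[X,[X,X']]$ is nonzero. It is not a multiple of $X$, because $\operatorname{ad}[X,X']$ is nilpotent. So there is $\xi$ with $\xi(X)=0$ and $A^2\xi\ne0$. Then $\xi,A\xi,A^2\xi$ are independent, and the coefficient of $t^3$ is nonzero.

By analyticity, the map is nonzero at some $(X,\xi_0)$ with $\xi_0\in\mathcal R'$. The independence of $\xi_0,u,Au$ gives $Y$. ∎

**End of the proof.** Since $u\neq0$, the function $X|_{\mathcal O}$ has nonzero differential at $\xi_0$. By Darboux's theorem, $\mathcal O$ has canonical coordinates $(q,p,v_1,\dots,v_{2m+2})$ centred at $\xi_0$ with $p=X$. The Hamiltonian field of $X$ is $\partial_q$. Thus Lemma 8(2) says that $\partial_qY(0)=0$ and $\partial_q^2Y(0)=1$.

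By Lemma 8(1), choose $Z,Y_j\in\ker\xi_0$ whose differentials at $0$ are $dq$ and $dv_j$. Put $c_j=\partial_q^2Y_j(0)$.

We may assume that the vector $(c_j)$ is nonzero. If it is zero, subtract from $Y$ a linear combination of $X$ and the $Y_j$ so that $dY(0)=0$. This leaves $\partial_q^2Y(0)=1$, and we replace $Y_1$ by $Y_1+Y$. After a linear symplectic change of the $v_j$, applied also to the $Y_j$, we have $(c_j)=(1,0,\dots,0)$. Rename $v=(x,y,w)\in\mathbb R^2\times\mathbb C^m$.

The dilation
$$D_\delta(q,p,v)=(\delta q,\delta^3p,\delta^2v)$$
multiplies the symplectic form by $\delta^4$. So it conjugates Hamiltonian flows up to a constant change of time. By Taylor's theorem, as $\delta\to0$,
$$\big(\delta^{-1}Z,\ \delta^{-3}X,\ \delta^{-2}Y_1,\dots,\delta^{-2}Y_{2m+2}\big)\circ D_\delta\longrightarrow(q,\ p,\ x+q^2/2,\ y,\ w)$$
in $C^\infty$ on compact sets.

With $\mathcal Q$ from Proposition 7, define a positive semidefinite quadratic form on $\mathfrak g^*$ by
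$$H^\delta=\mathcal Q\big(\delta^{-1}Z,\ \delta^{-3}X,\ \delta^{-2}Y_1,\dots,\delta^{-2}Y_{2m+2}\big).$$
Fix $\delta$ so small that $H^\delta\circ D_\delta$ lies in the open $C^2$-neighbourhood given by Proposition 7. Then so does $H\circ D_\delta$, for every quadratic form $H$ near $H^\delta$.

These forms include a nonempty open set of positive definite ones, that is, of left-invariant metrics. For each of them, the Euler flow has positive entropy on $\{H=E_*\}$. Lemma 1 gives $\operatorname{Ent}(g,\sigma,E_*)>0$.

Finally, replacing $H$ by $(E/E_*)H$ turns this level into the level $E$ and only rescales time. This proves Theorem A. ∎
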